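\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin = 1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{The Inducibility of $K_{1,1,2}$ at Every Edge Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirst proved that the largest possible induced density of $K_{1,1,2}$ in a large graph is $72/125$. We determine the largest possible induced density of $K_{1,1,2}$ among large graphs of edge density $x$, for every $x\in[0,1]$. This gives the whole feasible region of $K_{1,1,2}$, for which Liu, Mubayi and Reiher had obtained bounds. The maximum is always attained by a limit of complete multipartite graphs, whose form changes at the densities $7/16$, $3/5$ and $3/4$. The proof is variational and does not use a computer.
\end{abstract}

\section{Introduction}
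For graphs $H$ and $G$, let $i(H;G)$ be the proportion of $|V(H)|$-element subsets of $V(G)$ that induce a copy of $H$. The \emph{inducibility} $i(H)$ is the largest limit of $i(H;G_n)$ along a sequence of graphs of growing order. Using semi-definite programming, Hirst \cite{Hirst} showed that the paw has inducibility $3/8$ and that $i(K_{1,1,2})=72/125$. Pikhurko, Slia\v{c}an and Tyros \cite{PST} added stability to both results. The second was extended to all cliques with an edge removed by Liu, Mubayi and Reiher \cite{LMR}, and to all Tur\'an graphs by Liu, Ma and Zhu \cite{LMZ}.

A finer problem, studied systematically in \cite{LMR}, is to prescribe the edge density. Let $I(x)$ be the largest limit of $i(K_{1,1,2};G_n)$ along a sequence whose edge density tends to $x$. Hirst's theorem says that $\max_x I(x)=I(4/5)=72/125$. Liu, Mubayi and Reiher found $I(1-1/j)$ for all integers $j\ge4$, and showed that $I$ lies below the linear interpolation of these values. They also proved that $I(x)\le 3x/4$ for $x\le 3/4$ and $I(x)\le 3x^2/2$ for $x\le 1/2$. They observed that the \emph{feasible region}, the set of all limiting pairs of edge density and induced $H$-density, was not known for any $H$ on at least four vertices other than cliques and independent sets. For recent partial results on larger graphs $H$, see Balogh, Lidick\'y and Luo \cite{BLL}.

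We determine $I(x)$ for all $x$. There are two complete multipartite constructions, in each of which the edge density fixes the part sizes. The first, $S_k(x)$, has one large part and $k$ equal small parts; when $k=\infty$ the small parts are replaced by a clique. We write $M_k(x)$ for its $K_{1,1,2}$-density. In the second, $R(x)$, all parts are equal except for at most one smaller part. We write $g_3(x)$ and $g_4(x)$ for its densities of $K_3$ and $K_4$. Formulas for these functions are given in (\ref{eq:g}) and (\ref{eq:Mk}). Theorems \ref{thm:dense} and \ref{thm:sparse} together state that
\begin{equation}\label{eq:main}
I(x)=\begin{cases}
6(1-x)\bigl(1-\sqrt{1-x}\bigr)^2 & \text{if } 0\le x\le 7/16,\\
\max_{3\le k\le\infty}M_k(x) & \text{if } 7/16\le x\le 3/5,\\
x^2 & \text{if } 3/5\le x\le 3/4,\\
2\bigl(g_3(x)-g_4(x)\bigr) & \text{if } 3/4\le x\le 1.
\end{cases}
\end{equation}
By \cite{LMR} the feasible region of $K_{1,1,2}$ is $\{(x,y):0\le y\le I(x)\}$, so (\ref{eq:main}) describes it completely.

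The symmetrization arguments of \cite{Bol,BS,ST,LMR} bound $I$ by a concave function, and $I$ is not concave. For $x\le3/4$ we start instead from Erd\H{o}s's operation \cite{Erd} of replacing all non-neighbours of a vertex by copies of that vertex. We perform it gradually, and use the optimality of the original graph to eliminate the higher order terms. This is the main new step. For $x\ge 3/4$ we follow the variational approach of Razborov \cite{Raz} and Reiher \cite{Rei}. We note that the range $x\ge 4/5$ also follows quickly from \cite{Raz} and the clique-to-clique density theorem of Ma, Wang and Zhu \cite{MWZ} and Li, Liu and Zhang \cite{LLZ}, because $g_3-g_4$ is non-increasing there. Related work on the joint densities of edges and two cliques is due to Blekherman and Raymond \cite{BR}.

The next section contains the known results that we use and an analysis of the constructions. We then develop the variational method, and finally prove (\ref{eq:main}).

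\section{Preliminaries}
\subsection{Graphons}
A \emph{graphon} is a symmetric measurable function $w:\Omega^2\to[0,1]$, where $\Omega$ is a standard probability space. Random points of $\Omega$ span a random graph in which $y$ and $z$ are adjacent with probability $w(y,z)$. We write $x(w)$, $\kappa_3(w)$, $\kappa_4(w)$, $\pi(w)$ and $\rho(w)$ for the probabilities that the appropriate number of random points induce $K_2$, $K_3$, $K_4$, the three-vertex path $P_3$, and $K_{1,1,2}$, respectively. Thus $\rho=6\,t_{\mathrm{ind}}(K_{1,1,2};\cdot)$ in the notation of \cite{Hirst}.

By \cite{LS}, graphons are exactly the limits of graph sequences, every graphon is almost surely the limit of the random graphs sampled from it, and every sequence of graphons has a convergent subsequence. Hence $I(x)=\max\{\rho(w):x(w)=x\}$. Counting triangles and perfect matchings on four points, and edges on three points, gives
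\begin{equation}\label{eq:count}
\rho\le 2(\kappa_3-\kappa_4),\qquad \rho\le\tfrac32x^2,\qquad \pi\le\tfrac32(x-\kappa_3).
\end{equation}
The first and third are equalities for complete multipartite graphons.

\subsection{Clique Densities}
Let $E_j$ be the $j$-th elementary symmetric polynomial of the part sizes of a complete multipartite graphon. Then $x=2E_2$, $\kappa_3=6E_3$, $\kappa_4=24E_4$ and $\rho=12(E_3-4E_4)$. Suppose that there are $k$ parts of size $s$ and one of size $1-ks\ne s$, and put
\[ p=(k-1)s,\qquad q=(k-2)s. \]
Moving mass between two parts changes $E_j$ by the change in $E_2$, multiplied by the polynomial $E_{j-2}$ of the other parts. Therefore, as $s$ varies,
\begin{equation}\label{eq:slopes}
\frac{d\kappa_3}{dx}=3p,\qquad \frac{d\kappa_4}{dx}=6pq.
\end{equation}

For $1-\frac1k\le x<1-\frac1{k+1}$, let $R(x)$ be the graphon of this form with edge density $x$ and $\frac1{k+1}<s\le\frac1k$. Let $R(1)$ be the constant $1$. The neighbourhood of a vertex of degree $d$ in $R(x)$ consists of $k-1$ parts of size $s$ and one of size $d-p$. Its ordered edges and ordered triangles therefore have measures
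\begin{equation}\label{eq:lines}
t_0(d)=p(2d-p-s),\qquad T_0(d)=pq(3d-2p-2s)=2q\,t_0(d)-pqd.
\end{equation}
These are affine in $d$, so averaging over the vertices gives
\begin{equation}\label{eq:g}
g_3(x)=p(2x-p-s),\qquad g_4(x)=pq(3x-2p-2s).
\end{equation}

\begin{thm}[Goodman \cite{Goo}, Razborov \cite{Raz}]\label{thm:raz}
Every graphon satisfies $\kappa_3\ge g_3(x)\ge x(2x-1)$.
\end{thm}

\begin{lem}[Bollob\'as \cite{Bol}]\label{lem:bol}
An inequality $c_0+c_2x+c_3\kappa_3+c_4\kappa_4\ge0$ holds for all graphons provided that it holds at
\[ x=1-u,\qquad \kappa_3=(1-u)(1-2u),\qquad \kappa_4=(1-u)(1-2u)(1-3u) \]
for every $u\in\{1,\frac12,\frac13,\dots\}$.
\end{lem}
\begin{proof}
Minimize the expression over the vertex weightings of a finite graph, taking the support as small as possible. The expression is affine under a transfer of weight between non-adjacent vertices, so the support is a clique. When two weights vary with fixed sum, it is then affine in their product. Hence all non-zero weights are equal, say to $u$.
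\end{proof}

For example, the lemma and (\ref{eq:count}) give $\rho\le 2(\kappa_3-\kappa_4)\le 3x/4$. In particular,
\begin{equation}\label{eq:above}
\rho\le x^2\quad\text{whenever } x\ge 3/4.
\end{equation}

\subsection{Graphons with One Large Part}
Let $0\le x\le3/4$ and $k\in\{3,4,\dots,\infty\}$. Let $a$ be the smaller root of $x=2a-(1+1/k)a^2$, and put $b=1-a$, $s=a/k$ and $p=a-s$. Then $a\le x=(p+s)(2-p-2s)$. The graphon $S_k(x)$ has one part of size $b$ and $k$ parts of size $s$. Direct counting and (\ref{eq:slopes}) give
\begin{align}
M_k(x)&=6ap\bigl(b^2+2bs+s(p-s)\bigr)=x^2+a(p-2s)\bigl(2b^2-4pb-p(p-3s)\bigr),\label{eq:Mk}\\
M_k'(x)&=6p(1-2p+2s)=2x-2(p-2s)(5p+s-1).\label{eq:Mkprime}
\end{align}
In particular $M_3(x)=x^2$ and $M_\infty(x)=6(1-x)(1-\sqrt{1-x})^2$. Since $M_k(x)$ is continuous in $(x,1/k)$, the function
\[ M(x)=\max_{3\le k\le\infty}M_k(x) \]
is well defined and continuous on $[0,3/4]$.

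\begin{lem}\label{lem:multi}
A complete multipartite graphon with finitely many parts and edge density $x\le3/4$ satisfies $\rho\le M(x)$.
\end{lem}
\begin{proof}
Fix $x$ and a bound on the number of parts. Maximize $\rho$, and subject to this maximize $E_3$. If there are at most four parts, of sizes $u_1,\dots,u_4\ge0$, then
\begin{equation}\label{eq:four}
x^2-\rho=2\sum(u_i-u_j)^2(u_k-u_l)^2\ge0,
\end{equation}
where the sum is over the three ways of splitting $\{1,2,3,4\}$ into pairs. So suppose that there are at least five non-empty parts.

Vary three parts, not all equal, on the circle where their sum $m$ and their sum of squares are fixed. Then $x$ is fixed, and $\rho$ changes by $12(4m-3)$ times the change in their product. The product can be increased locally unless the two smaller parts are equal, and decreased locally unless the two larger parts are equal. So there are at most two distinct sizes, say $b>s$. Moreover, a triple $(b,b,s)$ must have $m<3/4$ and a triple $(b,s,s)$ must have $m\ge3/4$, so these triples cannot both occur. Thus the largest size occurs either once or at least four times. In the first case the graphon is some $S_k(x)$. In the second all parts are smaller than $1/4$, which contradicts $x\le3/4$.
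\end{proof}

\begin{lem}\label{lem:M}
The function $M$ has the following properties.
\begin{enumerate}
\item[(a)] $M=M_\infty$ on $[0,7/16]$, and $M=x^2$ on $[3/5,3/4]$.
\item[(b)] $M-x^2$ is non-increasing on $[7/16,3/4]$. The ratio $M/x^2$ is non-increasing on $(0,3/4]$ and tends to $3/2$ as $x\to0$.
\item[(c)] $M-\frac56x^2$ is non-decreasing on $[0,3/4]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix $x>0$ and allow $k$ to be real, so that $s$ increases with $1/k$. From $1-x=b^2+as$ and $M_k=6x(1-x)-12\bigl(ab^3+as^2(1-s)\bigr)$ we obtain
\begin{equation}\label{eq:ds}
\frac{dM_k}{ds}=-\frac{12a(b-s)}{2b-s}\bigl(b(1-4p)+s(1-2s)\bigr).
\end{equation}
If $x\le7/16$, then $x-p(2-p)=s(2-3p-2s)\ge0$, so $p\le1/4$. Hence (\ref{eq:ds}) is non-positive and $M=M_\infty$.

Next, if $M_k(x)>x^2$, then $u=1/k\le1/4$ and $b>2p$ by (\ref{eq:Mk}). The latter means that $a<1/(3-2u)$, and so $x<5(1-u)/(3-2u)^2\le3/5$.

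(b) If $x\ge7/16$ and $k\ge4$, then $5p+s-1\ge4a-1\ge0$. So every $M_k-x^2$ is non-increasing on $[7/16,3/4]$ by (\ref{eq:Mkprime}). As $M\ge x^2$, the ratio $M/x^2$ is also non-increasing there. On $(0,7/16]$ the ratio is $6b^2/(1+b)^2$ with $b=\sqrt{1-x}$.

(c) By continuity it suffices to show that $M_k'(x)\ge5x/3$ whenever $0<x<3/4$ and $M_k(x)=M(x)$. This is clear for $k=3$. For $k\ge4$ we first show that
\begin{equation}\label{eq:p}
p\le\tfrac14+\tfrac23s.
\end{equation}
For $k=\infty$ this follows from (\ref{eq:ds}), since otherwise a large finite $k$ would be better. For finite $k$, the inequality $M_k\ge x^2$ gives $b\ge2p\ge6s$. Replace four parts $(b,s,s,s)$ by three: one of size $3s/2$, and two with sum $b+3s/2$ and product $3bs/2+3s^2/4$. These exist because $b\ge6s$, and the edge density does not change. The remaining parts have total size $p-2s$, so $\rho/12$ changes by
\[ \bigl(1-4(p-2s)\bigr)\bigl(\tfrac18s^3-\tfrac34bs^2\bigr)+4bs^3. \]
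By Lemma \ref{lem:multi} this is not positive. Thus $1-4(p-2s)\ge16s/3$, which is (\ref{eq:p}).

Now $3M_k'-5x=(p+s)(2-p-2s)-6(p-2s)(5p+s-1)$ is a concave polynomial in $p$. It is non-negative at $p=2s$, and at $p=\frac14+\frac23s$ it equals $\frac1{16}-\frac94s+\frac{272}9s^2>0$. So it is non-negative between these points.
\end{proof}

\section{The Variational Method}
\subsection{Adding a Vertex}
Fix a graphon $w$. We regard a measurable function $f:\Omega\to[0,1]$ as a new vertex, joined to each $y$ with probability $f(y)$. Put
\[ |f|=\int f,\qquad e(f)=\iint f(y)f(z)w(y,z)\,dy\,dz, \]
and let $T(f)$ be the corresponding measure of ordered triangles. Let $\rho(f)$ be the probability that the new vertex and three random points induce $K_{1,1,2}$. A point $v\in\Omega$ corresponds to $w_v=w(v,\cdot)$, and its degree is $d(v)=|w_v|$.

\begin{lem}\label{lem:vertex}
If $|f|>0$ and $n=e(f)/|f|$, then $\rho(f)\le3|f|\,n(1-n)$.
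\end{lem}
\begin{proof}
Put $n(y)=\int f(z)w(y,z)\,dz$. The copies in which the new vertex has degree two contribute at most $3(1-|f|)e(f)$. In the other copies its neighbours induce $P_3$. Two of the six orderings $(y,z,z')$ of a $P_3$ have $y$ adjacent to $z$ but not to $z'$, so these copies contribute at most $3\int f(y)n(y)(|f|-n(y))\,dy$. The sum is $3\int f(y)n(y)(1-n(y))\,dy$, and Jensen's inequality completes the proof.
\end{proof}

Add copies of $f$ of total measure $\varepsilon$, and multiply the measure on $\Omega$ by $1-\varepsilon$. The derivatives of the densities at $\varepsilon=0$ are
\begin{align*}
\partial x(f)&=2(|f|-x),&\partial\kappa_3(f)&=3(e(f)-\kappa_3),\\
\partial\kappa_4(f)&=4(T(f)-\kappa_4),&\partial\rho(f)&=4(\rho(f)-\rho).
\end{align*}

\begin{lem}\label{lem:lagrange}
Let $F$ be $\rho$ or $\kappa_3-\kappa_4$, and let $\lambda_-\le\lambda_+$. Suppose that all graphons $w'$ satisfy
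\[ F(w')\le F(w)+\max(\lambda_-h,\lambda_+h)+o(|h|)\quad\text{as } h=x(w')-x(w)\to0. \]
Then there is a $\lambda\in[\lambda_-,\lambda_+]$ such that $\partial F(f)\le\lambda\,\partial x(f)$ for all $f$, with equality at $f=w_v$ for almost every $v$.
\end{lem}
\begin{proof}
We may add several kinds of new vertices at once. So the convex cone generated by the points $(\partial x(f),\partial F(f))$ is disjoint from the open convex cone $\{(h,y):y>\max(\lambda_-h,\lambda_+h)\}$. Take $\lambda$ to be the slope of a separating line. Equality holds almost everywhere because $\partial F(w_v)$ and $\partial x(w_v)$ both have mean zero.
\end{proof}

\subsection{Symmetrizing Towards a Vertex}\label{sec:sym}
For the rest of this section we assume that there are $\ell>0$ and $\nu=\rho-\ell x$ such that
\begin{equation}\label{eq:first}
\rho(f)\le\ell|f|+\nu\ \text{ for all } f,\quad\text{with equality at almost every } w_v.
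\end{equation}
This is the conclusion of Lemma \ref{lem:lagrange} for $F=\rho$ and $\lambda=2\ell$. Fix a point $v$ at which equality holds. Replace $\Omega$ by $\Omega\times[0,1]$, with $w$ ignoring the second coordinate, and let $N=\{(y,u):u<w(v,y)\}$. This preserves (\ref{eq:first}), and equality holds there for $f=1_N$. Let $Y$ be the complement of $N$. For $y\in Y$ let $f_y=w_y1_N$, and put
\[ d=|1_N|,\qquad b=1-d,\qquad t=e(1_N),\qquad \alpha=e(1_Y),\qquad \mu=\int_Y(d-|f_y|)\,dy. \]
Thus $\alpha$ measures the edges inside $Y$, and $\mu$ the non-edges between $Y$ and $N$. We have
\begin{equation}\label{eq:Gamma}
\Gamma(v):=\int_\Omega(1-w(v,y))(d(y)-d(v))\,dy=\alpha-\mu.
\end{equation}

Let $w^*$ be obtained from $w$ by making $Y$ independent and completely joined to $N$. Write $\rho^*=\rho(w^*)$ and $x^*=x(w^*)=x-\alpha+2\mu$. For $f$ supported on $N$, let $V(f)$ be the value of $\rho(f)$ computed in $w^*$. Then $V(f)=\rho_N(f)+3be(f)$, where $\rho_N(f)$ is the contribution of triples inside $N$. Define
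\[ \vartheta(y)=V(1_N)-V(f_y)-\ell(d-|f_y|),\qquad \Theta=\int_Y\vartheta, \]
and, for $z,z'\in N$ and $j=1,2$,
\[ \sigma(z,z')=\int_Y\bigl(1-f_y(z)f_y(z')\bigr)\,dy,\qquad \Sigma_j=\iint_{N^2}w\,\sigma^j. \]

\begin{lem}\label{lem:theta}
We have $\vartheta\ge0$ and $\Theta\ge3\Sigma_2$. If $\Sigma_2=0$, then $\mu=0$.
\end{lem}
\begin{proof}
A vertex of $K_{1,1,2}$ has at most one non-neighbour. So for $f$ supported on $N$,
\[ \rho(f)=V(f)-3\iint f(z)f(z')w(z,z')\sigma(z,z')\,dz\,dz'. \]
By (\ref{eq:first}) we have $\rho(1_N)-\rho(f_y)\ge\ell(d-|f_y|)$, that is,
\[ \vartheta(y)\ge3\iint_{N^2}\bigl(1-f_y(z)f_y(z')\bigr)w(z,z')\sigma(z,z')\,dz\,dz'. \]
This gives the first claim, and integration gives the second. If $\Sigma_2=0$, then almost every $y$ is joined to both ends of almost every edge in $N$. Only connected triples contribute to $\rho_N$, so $V(f_y)=V(1_N)$. Hence $0\le\Theta=-\ell\mu$.
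\end{proof}

We now interpolate between $w$ and $w^*$. For $\tau\ge0$ and $B\ge\tau b$, multiply the measure on $Y$ by $\tau$, and add an independent set of measure $B-\tau b$ whose neighbourhood is $N$. The total measure is $d+B$. Let $X(\tau,B)$ and $Q(\tau,B)$ be the integrals defining $x$ and $\rho$ on this space, without normalization. Sorting the copies of $K_{1,1,2}$ by their number of vertices outside $N$ gives
\begin{align}
X(\tau,B)&=t+2Bd-2\tau\mu+\tau^2\alpha,\label{eq:X}\\
Q(\tau,B)&=\rho_0+4B\rho_N(1_N)-4\tau J+6\iint_{N^2}w\,(B-\tau\sigma)^2+6\tau^2G+\tau^3\rho_3+\tau^4\rho_4.\label{eq:Q}
\end{align}
Here $\rho_j\ge0$ is the contribution to $\rho(w)$ of the copies with $j$ vertices in $Y$, and
\[ J=\int_Y\bigl(\rho_N(1_N)-\rho_N(f_y)\bigr)\,dy=\Theta+\ell\mu-3b\Sigma_1,\qquad G=\iint_{Y^2}w\,g. \]
The quantity $g(y,y')$ is the measure of the pairs in $N^2$ that complete $y,y'$ to a $K_{1,1,2}$ if $yy'$ is an edge, minus the same measure if it is a non-edge. For the last two terms of (\ref{eq:Q}) we used that any three vertices of $K_{1,1,2}$ induce a connected graph.

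Let $L=Q-2\ell X-4\nu(d+B)$. At $(\tau,B)=(1,b)$, the equalities in (\ref{eq:first}) give
\[ L_B=4\bigl(\rho(1_N)-\ell d-\nu\bigr)=0,\qquad L_\tau+bL_B=4\int_Y\bigl(\rho(w_y)-\ell d(y)-\nu\bigr)\,dy=0. \]
Written out, the equations $L_\tau=0$ and $\rho=Q(1,b)$ are
\begin{gather}
12\Sigma_2+12G+3\rho_3+4\rho_4=4\Theta+4\ell\alpha,\label{eq:key}\\
\rho=\rho^*-4(\Theta+\ell\mu)+6\Sigma_2+6G+\rho_3+\rho_4.\label{eq:rho}
\end{gather}

\subsection{Three Estimates}
The first estimate trades the edges inside $Y$ for edges between $Y$ and $N$.

\begin{lem}\label{lem:trade}
If $0<\mu\le\alpha\le2\mu$, then some graphon $w'$ has $x(w')=x$ and $\rho(w')>\rho$.
\end{lem}
\begin{proof}
Take $B=b$ and $\tau=1-\alpha/(2\mu)\in[0,1/2]$, and delete all edges inside $Y$. The resulting graphon $w'$ has edge density $x^*-2\tau\mu=x$, and
\[ \rho(w')=\rho^*-4\tau(\Theta+\ell\mu)+6\tau^2\Sigma_2. \]
Subtracting half of (\ref{eq:key}) from (\ref{eq:rho}) gives $\rho\le\rho^*-2\Theta-4\ell\mu+2\ell\alpha=\rho^*-2\Theta-4\tau\ell\mu$. So by Lemma \ref{lem:theta},
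\[ \rho(w')-\rho\ge(2-4\tau)\Theta+6\tau^2\Sigma_2\ge6(1-\tau)^2\Sigma_2>0.\qedhere \]
\end{proof}

The second estimate is a second order condition.

\begin{lem}\label{lem:second}
Suppose that $t>0$ and $\Gamma=\Gamma(v)\ge0$. Suppose also that $Q(\tau,B)\le\rho+4\nu(B-b)$ for all $(\tau,B)$ near $(1,b)$ with $B\ge\tau b$ and $X(\tau,B)=x$. Then $\alpha=\mu=0$.
\end{lem}
\begin{proof}
We may assume that $b>0$. For small $h>0$, the point $\tau=1-h$, $B=b+h\Gamma/d-h^2\alpha/(2d)$ satisfies $B\ge\tau b$ and $X=x$. Hence $L(\tau,B)\le L(1,b)$. As the gradient of $L$ vanishes at $(1,b)$, its Hessian there is non-positive in the direction $(-1,\Gamma/d)$. We have $L_{BB}=12t$ and $L_{\tau B}=-12\Sigma_1$, while (\ref{eq:key}) gives $L_{\tau\tau}=4\Theta+3\rho_3+8\rho_4\ge12\Sigma_2$. Therefore
\[ \Sigma_2+2\Sigma_1\Gamma/d+t\,\Gamma^2/d^2\le0. \]
So $\Sigma_2=\Gamma=0$, and the claim follows from Lemma \ref{lem:theta} and (\ref{eq:Gamma}).
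\end{proof}

The third estimate controls $G$ when $N$ is small.

\begin{lem}\label{lem:G}
Suppose that $0<d\le3/7$ and that $V(1_N)\ge\eta d$ for some $\eta\ge\max(\ell,\,2d-\frac43d^2)$. Then $G\le\Theta+\alpha d^2/2$.
\end{lem}
\begin{proof}
We first show that every $y\in Y$ satisfies
\begin{equation}\label{eq:vartheta}
\vartheta(y)\ge\tfrac34b\,\bigl(2d|f_y|-3e(f_y)\bigr).
\end{equation}
Since $\vartheta\ge0$, we may assume that $|f_y|>0$ and that $n=e(f_y)/|f_y|$ is less than $n_0=2d/3$. We have $\eta\ge3n_0(1-n_0)$. So Lemma \ref{lem:vertex}, applied in $w^*$, gives
\[ \vartheta(y)\ge\eta|f_y|-V(f_y)\ge3|f_y|(n_0-n)(1-n_0-n). \]
As $1-n_0-n\ge1-4d/3\ge3b/4$, this proves (\ref{eq:vartheta}).

Now take $y_1,y_2\in Y$. Write $c_i=|f_{y_i}|$, where $c_1\le c_2$, and put $f=f_{y_1}f_{y_2}$, $c=|f|$ and $m=c^2-e(f)$. Then $m\le c^2$ and $e(f_{y_i})\le c_i^2-m$. If $y_1y_2$ is a non-edge, it is completed to a $K_{1,1,2}$ by two adjacent common neighbours. If it is an edge, a completing pair consists either of two non-adjacent common neighbours, or of a common neighbour and a neighbour of exactly one $y_i$. Hence
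\[ g(y_1,y_2)\le2m-c^2+2c(c_1+c_2-2c). \]
Using (\ref{eq:vartheta}) and then $m\le c^2$, we obtain
\[ g(y_1,y_2)-\frac{\vartheta(y_1)}{2b}-\frac{\vartheta(y_2)}{6b}\le-\frac92c^2+2c(c_1+c_2)+\frac38(3c_1^2-2dc_1)+\frac18(3c_2^2-2dc_2). \]
For fixed $c$, the right side is convex on the triangle $c\le c_1\le c_2$, $c_1+c_2\le c+d$. At the vertices $(c,c)$, $(c,d)$ and $(\frac{c+d}2,\frac{c+d}2)$ its values are
\[ c^2-cd\le0,\qquad \frac{d^2+10cd-11c^2}8\le\frac9{22}d^2,\qquad \frac{-d^2+18cd-17c^2}8\le\frac8{17}d^2. \]
Thus $g(y_1,y_2)\le d^2/2+(\vartheta(y_1)+\vartheta(y_2))/(2b)$. Multiply by $w(y_1,y_2)$ and integrate over $Y^2$.
\end{proof}

\section{Results}
\subsection{A Proof for Edge Densities Above $3/4$}
\begin{thm}\label{thm:dense}
For $3/4\le x\le1$ we have $I(x)=2(g_3(x)-g_4(x))$.
\end{thm}
\begin{proof}
The graphon $R(x)$ gives the lower bound. By (\ref{eq:count}) it suffices to show that $\kappa_3-\kappa_4\le g_3(x)-g_4(x)$ whenever $x\ge3/4$. This is trivial for $x=1$. For $x=1-1/j$ with an integer $j\ge4$ it follows from Lemma \ref{lem:bol}: the cubic $3u(1-u)(1-2u)$ minus its tangent at $u=1/j$ equals $6(u-1/j)^2(u+2/j-3/2)$, which is non-positive on $[0,1]$.

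Suppose that $w$ maximizes $\varepsilon=\kappa_3-\kappa_4-g_3(x)+g_4(x)$ subject to $x\ge3/4$, and that $\varepsilon>0$. Then $1-\frac1k<x<1-\frac1{k+1}$ for some $k\ge4$. Let $s,p,q$ be the parameters of $R(x)$, and note that $p\ge3/5$ and $q\ge2/5$. By Theorem \ref{thm:raz} we have $\delta:=\kappa_3-g_3(x)\ge0$. By (\ref{eq:slopes}), Lemma \ref{lem:lagrange} applies with $\lambda=3p(1-2q)$ and gives
\begin{equation}\label{eq:densefirst}
3e(f)-4T(f)-2\lambda|f|\le3\kappa_3-4\kappa_4-2\lambda x,
\end{equation}
with equality at almost every $w_v$.

For a point $v$ write $d=|w_v|$, $t=e(w_v)$ and $T=T(w_v)$. In the notation of (\ref{eq:lines}), put $\beta=t-t_0(d)$ and $\gamma=T-T_0(d)$. The expression
\[ c_0:=3t_0(d)-4T_0(d)-2\lambda d=p(p+s)(8q-3) \]
does not depend on $d$. So equality in (\ref{eq:densefirst}) says that $3\beta-4\gamma=4\varepsilon-\delta$. Since $\beta$ has mean $\delta$, we can fix a point $v$ with equality in (\ref{eq:densefirst}) and $\beta\ge\delta$. It satisfies
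\begin{equation}\label{eq:bad}
\beta\ge0,\qquad \gamma<\beta,\qquad 4\gamma-3\beta<\delta.
\end{equation}
If $d>0$, then Theorem \ref{thm:raz}, applied to the neighbourhood of $v$, gives
\begin{equation}\label{eq:link}
T\ge h(t):=d^3g_3(t/d^2)\ge 2t^2/d-td.
\end{equation}
We show that no value of $d$ is possible.

\medskip\noindent\emph{Case 1: $d>p+s$.} Put $D=d-p-s$, so that $0<D\le1/5$. The left side of (\ref{eq:densefirst}) at $f=uw_v$, $0\le u\le1$, is largest at $u=1$. Hence $6t-12T-2\lambda d\ge0$, which rearranges to $\beta-2\gamma\ge p(4q-1)D$.

The right side of (\ref{eq:link}) is convex in $t$. At $t_0(d)=p(d+D)$ it has value $T_0(d)-2pD^2(1-p/d)$ and slope at least $4p-1\ge1$. So $\gamma\ge\beta-2pD^2(1-p/d)$. Together with $\beta\ge0$, these two inequalities give
\[ \tfrac35\le4q-1\le4D(1-p/d)\le\tfrac8{25}, \]
a contradiction.

\medskip\noindent\emph{Case 2: $p\le d\le p+s$.} The graph with $k-1$ parts of size $s$ and one of size $d-p$ is a scaled copy of $R(t_0/d^2)$, where $t_0=t_0(d)$. So $h(t_0)=T_0(d)$. We claim that $h(t')-h(t_0)\ge t'-t_0$ for $t_0\le t'\le d^2$. This gives $\gamma\ge\beta$, contradicting (\ref{eq:bad}).

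Suppose that $R(t'/d^2)$, scaled to total measure $d$, has $j\ge k-1$ large parts of size $s'\ge d/(j+1)$. Then $h'(t')=3(j-1)s'$ by (\ref{eq:slopes}). Where $j\ge4$, this is at least $9d/5>1$. It remains to treat the initial interval on which $j=3$, which occurs only for $k=4$. Put $A=s-d/4$ and $A'=s'-d/4$, so that $A\ge A'\ge0$ and $t'=\frac34d^2-12A'^2$. Integrating $h'=6s'$ gives
\[ h(t')-h(t_0)=18d(A^2-A'^2)+48(A^3-A'^3)\ge(d/2+4s)(t'-t_0). \]
As $d/2+4s\ge11s/2>1$, the claim follows.

\medskip\noindent\emph{Case 3: $d<p$ and $k\ge5$.} Here $q\ge1/2$. If $d=0$, then $\gamma=2q\beta\ge\beta$. Otherwise put $D=p-d$ and $n=t/d$. By (\ref{eq:lines}) and (\ref{eq:link}),
\begin{equation}\label{eq:low}
\gamma-\beta\ge d\bigl((2n-p)(n-q)+Dn\bigr)+(2q-1)\beta.
\end{equation}
The right side is clearly non-negative unless $p/2<n<q$. In that range we use $\beta\ge0$, which is equivalent to $D(2p-n)\ge p(q-n)$. It gives
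\[ Dn-(2n-p)(q-n)\ge\frac{2(p-n)^2(q-n)}{2p-n}\ge0. \]
So again $\gamma\ge\beta$.

\medskip\noindent\emph{Case 4: $d<p$ and $k=4$.} Now $p=3s$, $q=2s$ and $1/5<s<1/4$. Suppose first that $d\ge9s/4$. Inequality (\ref{eq:low}) still holds, and with $y=n-q=(\beta-4sD)/d$ it becomes
\[ \frac{\gamma-\beta}d\ge2y^2+Dy+D\Bigl(2s-\frac{4s^2}d\Bigr)+\frac{(5s-1)\beta}d\ge D\Bigl(\frac{2s}9-\frac D8\Bigr). \]
This is non-negative because $D\le3s/4$, contradicting (\ref{eq:bad}).

Finally suppose that $d<9s/4$, so that $d<9/16$. By (\ref{eq:link}) we have $3t-4T\le d(3+4d)^2/32\le7d/8$. Hence
\[ 4\gamma-3\beta=c_0+2\lambda d-(3t-4T)\ge12s^2(16s-3)+\bigl(18s(1-4s)-\tfrac78\bigr)d. \]
The right side is affine in $d$. At $d=0$ it is at least $12/125$, and at $d=9s/4$ it equals $s(30s^2+\frac92s-\frac{63}{32})\ge21/800$. So $\delta>21/800$ by (\ref{eq:bad}).

On the other hand, $20\kappa_4-23\kappa_3+9x\ge0$ by Lemma \ref{lem:bol}, since at the points listed there it equals $6(1-u)(1-4u)(1-5u)$. For $R(x)$ this expression equals $72s(1-4s)(5s-1)^2$, and for $w$ it is smaller by $3\delta+20\varepsilon$. As $(1-4s)(5s-1)^2\le1/540$ on $[1/5,1/4]$, we get $\delta<1/90<21/800$. This is a contradiction.
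\end{proof}

\subsection{A Proof for Edge Densities Below $3/4$}
\begin{thm}\label{thm:sparse}
For $0\le x\le3/4$ we have $I(x)=\max_{3\le k\le\infty}M_k(x)$. This equals $6(1-x)(1-\sqrt{1-x})^2$ for $x\le7/16$, and $x^2$ for $x\ge3/5$.
\end{thm}
\begin{proof}
The graphons $S_k(x)$ give the lower bound, and the second sentence is Lemma \ref{lem:M}(a). For the upper bound, extend $M$ by $M(x)=x^2$ for $x>3/4$. Let $\theta$ be the supremum of $\rho/M(x)$ over all graphons with $x>0$, and suppose that $\theta>1$.

By (\ref{eq:count}) and Lemma \ref{lem:M}(b), the ratio is at most $1+o(1)$ as $x\to0$, so the supremum is attained. Choose a maximizer $w$ whose edge density $x$ is as large as possible. Then $x<3/4$ by (\ref{eq:above}). Almost every point has positive degree. Indeed, deleting a set of isolated points of positive measure would increase $x$ and preserve $\rho/x^2$, and $M/x^2$ is non-increasing.

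\medskip\noindent\emph{Case 1: $x\notin[7/16,3/5]$.} Here $M$ is differentiable at $x$, and Lemma \ref{lem:lagrange} gives (\ref{eq:first}) with $\ell=\theta M'(x)/2>0$. Taking $f=0$ shows that $\nu\ge0$. So almost every $v$ has $\rho(w_v)>0$, and hence $e(w_v)>0$ by Lemma \ref{lem:vertex}.

If $X(\tau,B)=x$ and $m=d+B$, then rescaling shows that $Q(\tau,B)\le\theta m^4M(x/m^2)$. At $m=1$ this bound has value $\rho$ and derivative $4\nu$. It is also concave near $m=1$. For $x>3/5$ it is constant, and for $x<7/16$ its derivative is the decreasing function $12\theta(m-\sqrt{m^2-x})^3$. Thus Lemma \ref{lem:second} applies to almost every $v$ with $\Gamma(v)\ge0$, and shows that $\alpha=\Gamma(v)=0$ there.

The integrand in (\ref{eq:Gamma}) is antisymmetric, so $\Gamma$ has mean zero. It follows that $\Gamma(v)=0$, and hence $\alpha=0$, for almost every $v$. In other words, an edge together with an isolated vertex has induced density zero in $w$. The random graphs sampled from $w$ are therefore almost surely complete multipartite. Lemma \ref{lem:multi} and continuity now give $\rho\le M(x)$, a contradiction.

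\medskip\noindent\emph{Case 2: $7/16\le x\le3/5$.} By Lemma \ref{lem:M}(b) and (c), we can apply Lemma \ref{lem:lagrange} with $\lambda_-=5\theta x/3$ and $\lambda_+=2\theta x$. So (\ref{eq:first}) holds with
\[ \tfrac56\theta x\le\ell\le\theta x. \]
The set $\{v:d(v)\le x\}$ has positive measure. The integral of $\Gamma$ over it is non-negative, because pairs inside the set cancel in (\ref{eq:Gamma}). We can therefore apply Section \ref{sec:sym} to a point $v$ with $0<d\le x$ and $\alpha\ge\mu$. For this point,
\begin{equation}\label{eq:V}
V(1_N)\ge\rho(1_N)=\rho-\ell(x-d)\ge\theta x^2-\theta x(x-d)=\theta xd.
\end{equation}

By Lemma \ref{lem:trade}, either $\alpha=\mu=0$ or $\alpha>2\mu$. In both cases $x^*\le x$. Put $n=t/d\le d$. Lemma \ref{lem:vertex} and (\ref{eq:V}) give
\begin{equation}\label{eq:n}
3n(1-n)>x\ge x^*=d(2b+n),
\end{equation}
and so $(3n-2d)(b-n)>0$. If both factors were negative, then $b<2d/3$, contrary to $d\le3/5$. Hence $n>2d/3$, and
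\begin{equation}\label{eq:d}
2d-\tfrac43d^2<x^*\le x\le\tfrac35.
\end{equation}
Since $d\le3/5$, this forces $d<3/7$.

Suppose first that $\alpha=\mu=0$, so that $w=w^*$. The restriction $w_N$ of $w$ to $N$, with normalized measure, has edge density $y=n/d>2/3$, and
\[ \rho=d^4\rho(w_N)+4bd^3\pi(w_N)+6b^2t. \]
By (\ref{eq:count}) and Theorem \ref{thm:raz} we have $\pi(w_N)\le\pi(R(y))$. We also have $\rho(w_N)\le\theta\rho(R(y))$. For $y\ge3/4$ this follows from Theorem \ref{thm:dense}. For $2/3<y<3/4$ it follows from the definition of $\theta$, since $\rho(R(y))=y^2=M(y)$ by (\ref{eq:four}). As $b^2t>0$, replacing $w_N$ by $R(y)$ gives a graphon $w'$ with $x(w')=x$ and $\theta\rho(w')>\rho=\theta M(x)$. But $w'$ is either $S_\infty(x)$ or complete multipartite with finitely many parts, so $\rho(w')\le M(x)$ by Lemma \ref{lem:multi}. This is a contradiction.

Now suppose that $x-x^*=\alpha-2\mu>0$. By (\ref{eq:V}) and (\ref{eq:d}), Lemma \ref{lem:G} applies with $\eta=\theta x$. Subtract one third of (\ref{eq:key}) from (\ref{eq:rho}), and then use Lemmas \ref{lem:theta} and \ref{lem:G}:
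\begin{align*}
\rho-\rho^*&\le\tfrac43\ell\alpha-4\ell\mu-\tfrac83\Theta+2\Sigma_2+2G\\
&\le\bigl(\tfrac43\ell+d^2\bigr)\alpha-4\ell\mu\le\bigl(\tfrac43\ell+d^2\bigr)(x-x^*).
\end{align*}
The last step uses $d^2<9/49<5x/9\le2\ell/3$. In the other direction, Lemma \ref{lem:M}(c) gives
\[ \rho-\rho^*\ge\theta\bigl(M(x)-M(x^*)\bigr)\ge\tfrac56\theta(x+x^*)(x-x^*). \]
Since $\ell\le\theta x$ and $\theta>1$, it follows that
\begin{equation}\label{eq:last}
\tfrac56x^*-\tfrac12x\le d^2.
\end{equation}
If $d\le1/3$, then by (\ref{eq:n}) the left side is at least $\frac56d(2b+n)-\frac32n(1-n)$. This is decreasing in $n$ on $[0,d]$, and at $n=d$ it equals $d/6+2d^2/3>d^2$. If $1/3\le d\le3/7$, then (\ref{eq:d}) gives
\[ \tfrac56x^*-\tfrac12x-d^2\ge\tfrac53d-\tfrac{19}9d^2-\tfrac3{10}\ge\min\bigl(\tfrac{26}{81},\tfrac{16}{49}\bigr)-\tfrac3{10}>0, \]
by concavity in $d$. Either way (\ref{eq:last}) fails, and the proof is complete.
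\end{proof}

\section{Conclusion and Open Problems}
The function $I$ has infinitely many pieces on each side of $3/4$. Indeed, (\ref{eq:ds}) shows that the best value of $k$ in Theorem \ref{thm:sparse} is finite for $x>7/16$ and tends to infinity as $x$ decreases to $7/16$. We have not classified the extremal graphons, and they need not be unique. For instance, by (\ref{eq:four}) every complete four-partite graphon with three equal parts satisfies $\rho=x^2$, and this remains true when isolated vertices are added.

We have not treated the same problem for the paw, the other graph of \cite{Hirst}. Our symmetrization depends on $K_{1,1,2}$ being complete multipartite, so a different idea is needed there. Closer to the present method are the larger cliques with an edge removed, and the graph $K_{2,2,1}$, for which the answer is conjectured in \cite{BLL}.

\end{document}
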